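\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,times,a4wide,hyperref}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\EE{\mathbb E}
\def\cE{\mathcal E}\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Polynomial Approximation in $L^2$ without Convexity\\ via the Logarithmic Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a dimension-free Jackson inequality for probability measures $\mu=e^{-V}dx$ on $\RR^d$
that need not be log-concave. Let $\omega(t)$ be the amount by which Jensen's inequality fails for
$V-|x|^2/2$ at scale $t$, and let $f_j$ be the component of degree $j$ of $f$ in $L^2(\mu)$. Then
$$\sum_{j\ge k} j\,\|f_j\|^2\le C\int|\nabla f|^2d\mu
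\qquad\text{whenever}\qquad
\int_{1/\sqrt k}^{2\sqrt k}\frac{\omega(t)}{t^2}\,dt\le\frac{\sqrt k}{64}.$$
For every concave modulus, the condition is optimal up to the constant. For Gaussian mixtures with
centers in a ball of radius $R$, and for $R$-Lipschitz perturbations of strongly log-concave
measures, the Gaussian rate of approximation holds from degree $R^2\log^2R$ on, and in general not
before, although the Poincar\'e constant may be exponential in $R^2$. In the opposite direction, a
logarithmic Sobolev inequality implies no dimension-free rate at all.
\end{abstract}

\section*{Introduction}

Bernstein's problem asks for which weights $e^{-V}$ on the line the polynomials are dense. For
regular weights the answer is the divergence of the logarithmic integral $\int V(x)(1+x^2)^{-1}dx$,
see \cite{Koosis}. We are concerned with the speed of approximation, in any dimension. For a
probability measure $\mu$ on $\RR^d$ with finite moments, $\|\cdot\|$ is the norm of $L^2(\mu)$ and
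$$E_k(f,\mu)=\inf_{\deg P<k}\|f-P\|^2,\qquad
\cE_\mu(f)=\int|\nabla f|^2d\mu,\qquad
J_k(\mu)=\sup_f\frac{E_k(f,\mu)}{\cE_\mu(f)}.$$
Thus $J_1$ is the Poincar\'e constant, and $J_k=1/k$ for the standard Gaussian measure $\gamma$. We
denote by $f_j$ the projection of $f$ on the polynomials of degree $j$ orthogonal to all those of
lower degree. The letters $c,C$ and the sign $\lesssim$ refer to universal constants.

For the weights $e^{-|x|^\alpha}$ with $\alpha>1$, the order of $J_k$ was found by Freud and by
Levin and Lubinsky, see \cite{Lub}. At $\alpha=1$ the rate for Lipschitz functions is only
logarithmic. There Bizeul and Klartag \cite{BK1} proved
\begin{equation}\label{eq:BK}
\sum_{j\ge1}\log^2(e+j)\|f_j\|^2\lesssim\int\log^2(e+|x|)\,(f')^2\,d\mu,
\end{equation}
and showed that inequalities of this summed form pass to product measures. In \cite{BK2} they
showed that rates which do not depend on $d$ govern the regression of Lipschitz functions in high
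dimension. The Gaussian bound $J_k\le1/k$ is now known whenever $V-|x|^2/2$ is convex \cite{SLC};
see also \cite[Appendix A]{LMV}, which reports its announcement by Bizeul and Klartag. Beyond
convexity, there are low-degree approximation results for Gaussian mixtures \cite{GKL} and for
high-temperature models on the discrete cube \cite{CGMV}.

What property of a general measure is responsible for a dimension-free rate? We show that it is not
concentration, and that convexity can be replaced by the smallness of a logarithmic integral. Let
$\mu=e^{-V}dx$ on an open convex set $K\subset\RR^d$, with $V:K\to\RR$ Borel. Put $U=V-|x|^2/2$ and
$$\omega(t)=\sup\Big\{U(\EE\xi)-\EE U(\xi)\ :\ \EE|\xi-\EE\xi|^2\le t^2\Big\},$$
where $\xi$ runs over random vectors taking finitely many values in $K$. The function $\omega$ is
non-decreasing, and it vanishes exactly when $U$ is convex. If $U$ is the sum of a convex function
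and a function with concave modulus of continuity $\Omega$, then $\omega\le\Omega$.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $k^{-1/2}\le r\le k^{1/2}$. Assume that
\begin{equation}\label{eq:cond}
\int_r^{2\sqrt k}\frac{\omega(t)}{t^2}\,dt\le\frac{\sqrt k}{64}.
\end{equation}
Then every locally Lipschitz $f\in L^2(\mu)$ satisfies
\begin{equation}\label{eq:main}
\sum_{j\ge k}j\,\|f_j\|^2\lesssim e^{\omega(r)}\int|\nabla f|^2d\mu .
\end{equation}
In particular $J_k(\mu)\lesssim e^{\omega(r)}/k$, and $J_k(\mu)\lesssim1/k$ if \eqref{eq:cond}
holds with $r=k^{-1/2}$.

Both the hypothesis and the exponent are tight up to constants. Let $\Omega$ be concave and
non-decreasing with $\Omega(0)=0$, and suppose that
$I:=\int_r^{2\sqrt k}\Omega(t)t^{-2}dt\ge C\sqrt k$. Then there is a measure $\mu$ on $\RR$ with
$\omega\le\Omega$ and
$$kJ_k(\mu)\ \ge\ e^{rI/100}\ \ge\ e^{\Omega(r)/200}.$$
\end{theorem}

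Since $rI\ge I/\sqrt k$, the Gaussian rate holds throughout the class $\{\omega\le\Omega\}$ when the
logarithmic integral is below $c\sqrt k$, and fails by an arbitrarily large factor when it is a
large multiple of $\sqrt k$. The Holley--Stroock principle \cite{HS} charges a perturbation the
exponential of its full oscillation. In \eqref{eq:main} only the scales below $r$ are charged in
this way, and the larger ones are paid for in degree.

\begin{corollary}\label{cor:R}
Let $R\ge2$ and assume one of the following.
\begin{itemize}
\item[(i)] $V=V_0+\phi$, where $V_0-|x|^2/2$ is convex and $\phi$ is $R$-Lipschitz.
\item[(ii)] $V$ is $C^1$ and $\langle\nabla V(x)-\nabla V(y),x-y\rangle\ge|x-y|^2-R|x-y|$ for all $x,y$.
\item[(iii)] $\mu=\eta*\gamma$, where $\eta$ is a probability measure on a ball of radius $R$.
\end{itemize}
Then for $k\ge2500R^2$,
\begin{equation}\label{eq:up}
\sum_{j\ge k}j\,\|f_j\|^2\lesssim\exp\big(CR^2e^{-c\sqrt k/R}\big)\,\cE_\mu(f).
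\end{equation}
On the other hand, for $\mu=\frac12(\delta_R+\delta_{-R})*\gamma$ on $\RR$ and $k\ge R^2$,
\begin{equation}\label{eq:low}
kJ_k(\mu)\gtrsim\exp\big(R^2e^{-C\sqrt k/R}\big).
\end{equation}
\end{corollary}

\begin{proof}[Proof of \eqref{eq:up}]
In all three cases $\omega(t)\le Rt$. This is clear for (i). In case (ii), integration along a
segment gives $U(y)\ge U(x)+\langle\nabla U(x),y-x\rangle-R|y-x|$, which we apply with $x=\EE\xi$.
In case (iii), center the ball at the origin; then $U$ equals
$-\log\int e^{x\cdot y-|y|^2/2}d\eta(y)$ up to a constant, and is $R$-Lipschitz. Hence
\eqref{eq:cond} holds with $r=\max(2\sqrt k\,e^{-\sqrt k/(64R)},k^{-1/2})\le\sqrt k$. For the first
value $\omega(r)\le Rr\le CR^2e^{-c\sqrt k/R}$, and for the second $\omega(r)\le1/32$ by
\eqref{eq:cond}.
\end{proof}

The bound \eqref{eq:low} is proved in Section \ref{sec:tight}. Thus $R^2\log^2R$ is the exact order
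of the degree at which the Gaussian rate sets in. The logarithm is the integral of $|t|/t^2$, the
same one that makes the double exponential critical in \eqref{eq:BK}. Condition (ii) covers
potentials that are semi-convex and strongly convex at large distances, as in \cite{Eberle}. For all
these measures, a $1$-Lipschitz function is within $\eps$ in $L^2(\mu)$ of a polynomial of degree
$C(R^2\log^2R+\eps^{-2})$, whatever the dimension.

For Gaussian mixtures there is also a reverse inequality. If $\gamma_y$ is $\gamma$ centered at
$y$, the Hermite expansion gives $\cE_{\gamma_y}(f)=\sum_{j\ge1}E_j(f,\gamma_y)$. Averaging in $y$,
\begin{equation}\label{eq:rev}
\cE_\mu(f)\le\sum_{j\ge1}E_j(f,\mu)=\sum_{j\ge1}j\,\|f_j\|^2 .
\end{equation}
In particular $J_k(\mu)\ge1/k$, as is seen by taking $f=f_k$.

The measure in \eqref{eq:low} has a Poincar\'e constant exponential in $R^2$. Good concentration is
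therefore not necessary for the Gaussian rate in moderate degree. It is not sufficient either.

\begin{theorem}\label{thm:lsi}
Let $\ell\ge2$ and $d=2\ell^2$. There is a probability measure $\mu$ on $\RR^d$ with a smooth
positive density, which is a $6$-Lipschitz image of a standard Gaussian measure, and a
$1$-Lipschitz function $f$ such that
$$E_k(f,\mu)\ge1/4\qquad\text{for all }k\le\sqrt{d/2}.$$
\end{theorem}

Such a measure satisfies the Poincar\'e and logarithmic Sobolev inequalities with universal
constants. We do not know whether the same failure can occur when $\nabla^2V$ is also bounded. We
also stress that the tightness in Theorem \ref{thm:main} concerns the class $\{\omega\le\Omega\}$
and the norm $\cE_\mu$. We do not characterize the individual measures having the Gaussian rate.

\begin{remark}
Under \eqref{eq:cond}, $\mu$ satisfies a Poincar\'e inequality with constant at most $2e^{k/32}$
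(see Section \ref{sec:upper}). So the sum in \eqref{eq:main} can be started at $j=1$, at the cost of
a constant depending only on $k$. The tensorization argument of \cite{BK1} does not use that the
factors are one-dimensional. It gives the Gaussian rate for products of any number of such measures.
\end{remark}

\begin{remark}
No curvature is needed. Let $K$ have diameter $D$ and let $V$ be $R$-Lipschitz on $K$. After a
dilation making the diameter $a=\sqrt k/128$, we have $\omega(t)\le RDt/a+\frac12\min(t^2,a^2)$,
and the last term contributes at most $a$ to \eqref{eq:cond}. Hence $J_k(\mu)\lesssim D^2/k^2$ as
soon as $k\ge CRD\log(2k)$.
\end{remark}

The proof of Theorem \ref{thm:main} follows a function orthogonal to low-degree polynomials along
the heat flow. For log-concave measures, Klartag and Putterman \cite{KP} showed that the norm along
this flow is log-convex in time. The new point is to compare $\mu$ with a different semi-log-concave
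measure at each dyadic time. Log-convexity then survives up to an error at each time, and these
errors add up to the integral in \eqref{eq:cond}.

\section{Preliminaries}

It suffices to prove \eqref{eq:main} when $K$ is bounded and $f$ is Lipschitz. Indeed, exhaust $K$
by bounded open convex sets $K_n$ with $\overline{K_n}\subset K$. Restriction to $K_n$ does not
increase $\omega$, and normalization affects neither $\omega$ nor \eqref{eq:main}. When polynomials
are dense, as they are on $K_n$,
\begin{equation}\label{eq:tails}
\sum_{j\ge k}j\,\|f_j\|^2=kE_k(f,\mu)+\sum_{j>k}E_j(f,\mu).
\end{equation}
Each $E_j(f,\mu|_{K_n})$ increases to $E_j(f,\mu)$, because the minimizers stay bounded in a
finite-dimensional space. The bound on the right side of \eqref{eq:tails} thus passes to the limit,
and the left side never exceeds the right side. (The moments of $\mu$ are finite, since $\mu$ is
dominated by the strongly log-concave measure $\rho_m$ constructed below.)

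We first turn $\omega$ into a comparison of densities, in the spirit of Hyers and Ulam \cite{HU}.

\begin{lemma}\label{lem:env}
Let $t>0$ with $\omega(t)<\infty$, and $\kappa=2\omega(t)/t^2$. There is a measure $\rho=e^{-W}dx$
on $K$ such that $W-\frac{1-\kappa}2|x|^2$ is convex and $\mu\le\rho\le e^{\omega(t)}\mu$.
\end{lemma}

\begin{proof}
Let $v=\EE|\xi-\EE\xi|^2$. If $v>t^2$, consider the vector equal to $\xi$ with probability $t^2/v$
and to $\EE\xi$ otherwise. It is admissible in the definition of $\omega(t)$, so in all cases
$$U(\EE\xi)-\EE U(\xi)\le\omega(t)(1+v/t^2).$$
Thus $G=U+\frac\kappa2|x|^2$ satisfies $G(\EE\xi)\le\EE G(\xi)+\omega(t)$. Its convex envelope
$\check G(x)=\inf\{\EE G(\xi):\EE\xi=x\}$ therefore lies between $G-\omega(t)$ and $G$. Take
$W=\check G+\frac{1-\kappa}2|x|^2$.
\end{proof}

\subsection{The heat flow.}

From now until the end of Section \ref{sec:upper}, $K$ is bounded. Let $\gamma_s$ be the centered
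Gaussian density with covariance $s\,\mathrm{Id}$, and write $\nu_s=\nu*\gamma_s$. For a finite
positive measure $\rho$ on $K$ and a signed measure $\nu$ with bounded density relative to $\rho$, set
$$Q_s^\rho f=\frac{(f\rho)_s}{\rho_s},\qquad
N_\rho(\nu,s)=\int_{\RR^d}\frac{\nu_s^2}{\rho_s},\qquad
N_\rho(\nu,0)=\int\Big(\frac{d\nu}{d\rho}\Big)^2d\rho .$$
If $X$ has law proportional to $\rho$ and $B$ is an independent Brownian motion, then
$Q_s^\rho f(X+B_s)$ is the conditional expectation of $f(X)$ given $X+B_s$. By martingale
convergence, $N_\rho(\nu,s)$ is continuous at $s=0$. Note that $\sqrt{N_\rho(\cdot,s)}$ is a norm.

The computation in the next lemma is that of \cite{KP}, with a curvature term of either sign. Part
(b) is a form of the Gaussian rate for strongly log-concave measures \cite{SLC,LMV}. We claim no
novelty for it, and include the proof for completeness.

\begin{lemma}\label{lem:heat}
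Let $\rho=e^{-W}dx$ on $K$, with $W-\frac\alpha2|x|^2$ convex for some $\alpha\in\RR$. Let
$\nu\ne0$ and $N(s)=N_\rho(\nu,s)$. For $s\ge0$ with $1+\alpha s>0$, put
$\tau(s)=\int_0^s(1+\alpha\sigma)^{-1}d\sigma$.
\begin{itemize}
\item[(a)] $-\log N$ is a concave function of $\tau$.
\item[(b)] If $\alpha>0$ and $\nu$ annihilates the polynomials of degree less than $j$, then
$N(s)\le(1+\alpha s)^{-j}N(0)$.
\item[(c)] For Lipschitz $f$,
\begin{align}
\iint|f(x)-Q^\rho_sf(y)|^2\,\gamma_s(y-x)\,d\rho(x)\,dy&\le\frac s{1+\alpha s}\,\cE_\rho(f),\label{eq:c1}\\
\Big|\int f\,d\nu-\int(Q_s^\rho f)\,\nu_s\Big|^2&\le\cE_\rho(f)\int_0^s\frac{N(\sigma)}{1+\alpha\sigma}\,d\sigma.\label{eq:c2}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Given $X+B_s=y$, the law of $X$ has potential $W+|x-y|^2/2s$, which is $(\alpha+1/s)$-strongly
convex. By the Brascamp--Lieb inequality \cite{BL}, its Poincar\'e constant is at most
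$s/(1+\alpha s)$. This gives \eqref{eq:c1}. It also shows that $W_s=-\log\rho_s$ satisfies
$$\nabla^2W_s(y)=\frac{\mathrm{Id}}s-\frac{\mathrm{Cov}(X\mid X+B_s=y)}{s^2}
\ \ge\ \frac\alpha{1+\alpha s}\,\mathrm{Id}.$$
Let $u=Q_s^\rho u_0$ and $v=Q_s^\rho v_0$, with $u_0,v_0$ bounded. Since $K$ is bounded, $u$ and $v$
have bounded space derivatives of all orders for $s>0$, and $\nabla W_s$ grows at most linearly.
This justifies the integrations by parts below. Put $L=\Delta-\nabla W_s\cdot\nabla$ and
$\square=L-\frac12\Delta$. The heat equation gives
$$\partial_su=\square u,\qquad
\frac d{ds}\int\Psi\rho_s=\int(\partial_s-\square)\Psi\;\rho_s .$$
We have $(\partial_s-\square)(uv)=-\nabla u\cdot\nabla v$ and
$(\partial_s-\square)|\nabla u|^2=-\|\nabla^2u\|_{HS}^2-2\nabla^2W_s(\nabla u,\nabla u)$. Bochner's
formula reads $\int(Lu)^2\rho_s=\int\big(\|\nabla^2u\|_{HS}^2+\nabla^2W_s(\nabla u,\nabla u)\big)\rho_s$.
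With $D(s)=\int|\nabla u|^2\rho_s$, we obtain
\begin{equation}\label{eq:der}
\frac d{ds}\int uv\,\rho_s=\int(Lu)\,v\,\rho_s,\qquad
\frac d{ds}\big[(1+\alpha s)D\big]\le-(1+\alpha s)\int(Lu)^2\rho_s .
\end{equation}

For (a), take $u_0=v_0=d\nu/d\rho$. Then $N'=-D$, and $D^2\le N\int(Lu)^2\rho_s$ by Cauchy--Schwarz.
So \eqref{eq:der} shows that $(1+\alpha s)D/N$ is non-increasing. This quantity is the derivative of
$-\log N$ in $\tau$.

For (b), we check in Appendix \ref{app} that $N(s)=O(s^{-j})$ as $s\to\infty$. Since
$\alpha\tau=\log(1+\alpha s)$, the concave function in (a) has slope at least $j\alpha$ at infinity,
hence everywhere.

For \eqref{eq:c2}, take $u_0=f$ and $v_0=d\nu/d\rho$. The left side of \eqref{eq:c1} equals
$\int_0^sD$. As $(1+\alpha s)D$ is monotone, its limit at $0$ is at most $\cE_\rho(f)$. Therefore
$$\int_0^s(1+\alpha\sigma)\int(Lu)^2\rho_\sigma\,d\sigma\le\cE_\rho(f).$$
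Now integrate the first identity in \eqref{eq:der} and apply Cauchy--Schwarz.
\end{proof}

\section{A general estimate}

Assume \eqref{eq:cond}. Define dyadic times
$$s_i=\frac{2^ir}{\sqrt k}\quad(0\le i\le m),\qquad\text{with $m$ such that }\tfrac12<s_m\le1 .$$
Then $ks_i\ge1$ for all $i$. Put
$$t_i=s_i\sqrt k,\qquad\omega_i=\omega(t_i),\qquad\eps_i=\frac{\omega_i}{ks_i}.$$
Since $\omega_i/t_i\le2\int_{t_i}^{2t_i}\omega(t)t^{-2}dt$, the hypothesis gives
\begin{equation}\label{eq:eps}
\sum_{i=0}^m\eps_i\le\frac1{32}.
\end{equation}
Let $\rho_i$ be the measure provided by Lemma \ref{lem:env} for $t=t_i$; from here on, the subscript
of $\rho$ is this index. The corresponding parameter is $\kappa_i=2\eps_i/s_i$, and
$\mu\le\rho_i\le e^{\omega_i}\mu$. In particular $\kappa_is_i\le1/16$ and $\kappa_m\le4\eps_m\le1/8$.

\begin{proposition}\label{prop:decay}
Let $j\ge k$, and let $h$ be bounded and orthogonal in $L^2(\mu)$ to the polynomials of degree less
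than $j$. Then
\begin{align}
N_\mu(h\mu,s_i)&\le e^{-js_i/2}\,\|h\|^2&&(0\le i\le m),\label{eq:d1}\\
N_{\rho_0}(h\mu,s)&\le e^{-js/3}\,\|h\|^2&&(0\le s\le s_0).\label{eq:d2}
\end{align}
\end{proposition}

\begin{proof}
Assume $\|h\|=1$. Write $\Phi(s)=-\log N_\mu(h\mu,s)$ and $\Phi_i(s)=-\log N_{\rho_i}(h\mu,s)$. The
comparison between $\mu$ and $\rho_i$ is preserved by convolution, so
\begin{equation}\label{eq:comp}
0\le\Phi\le\Phi_i\le\Phi+\omega_i,\qquad\text{and}\qquad\omega_i\le\eps_i\,js_i .
\end{equation}

We start at the largest time. Apply Lemma \ref{lem:heat}(b) to $\rho_m$ with $\alpha=1-\kappa_m$.
Since $\log(1+x)\ge x\log2$ on $[0,1]$,
$$\frac{\Phi(s_m)}{js_m}\ge(1-4\eps_m)\log2-\eps_m\ge\log2-5\eps_m .$$

Next let $i<m$, and apply Lemma \ref{lem:heat}(a) to $\rho_i$ with $\alpha=-\kappa_i$. In this case
$s\le\tau(s)\le s/(1-\kappa_is)$, so $\tau(s_i)/\tau(2s_i)\ge\frac12(1-4\eps_i)$. Concavity and
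$\Phi_i(0)\ge0$ give $\Phi_i(s_i)\ge\frac12(1-4\eps_i)\,\Phi_i(s_{i+1})$. By \eqref{eq:comp},
$$\frac{\Phi(s_i)}{js_i}\ge(1-4\eps_i)\,\frac{\Phi(s_{i+1})}{js_{i+1}}-\eps_i .$$
A lower bound $b\in[0,1]$ on the ratio at time $s_{i+1}$ thus yields the lower bound $b-5\eps_i$ at
time $s_i$. By descending induction and \eqref{eq:eps},
$$\frac{\Phi(s_i)}{js_i}\ge\log2-5\sum_{l=i}^m\eps_l\ge\log2-\frac5{32}>\frac12 .$$
This is \eqref{eq:d1}. Finally, for $s\le s_0$ the same concavity gives
$$\Phi_0(s)\ge(1-\kappa_0s_0)\,\frac s{s_0}\,\Phi_0(s_0)\ge\frac{15}{32}\,js,$$
which implies \eqref{eq:d2}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Upper bound}\label{sec:upper}

Fix $n\ge k$, write $\cE=\cE_\mu(f)$, and set
$$h=\sum_{j=k}^nj\,f_j,\qquad S=\sum_{j=k}^nj\,\|f_j\|^2=\int fh\,d\mu .$$
We must show that $S\lesssim e^{\omega(r)}\cE$. Let $k_l=2^lk$, and split $h=\sum_{l\ge0}h_l$
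according to the blocks $k_l\le j<2k_l$. Let $b_l^2$ be the part of $S$ coming from block $l$. Then
$\sum_lb_l^2=S$ and $\|h_l\|\le\sqrt{2k_l}\,b_l$, and Proposition \ref{prop:decay} applies to $h_l$
with $j=k_l$.

Let $X$ have law $\mu$, let $B$ be an independent Brownian motion, and put $Y_i=X+B_{s_i}$. Define
$$G_i=(Q^{\rho_i}_{s_i}f)(Y_i)\quad(0\le i\le m),\qquad G_{m+1}=\frac1{\rho_m(K)}\int f\,d\rho_m .$$
Since $h$ has mean zero,
\begin{equation}\label{eq:tele}
S=\EE\big[h(X)(f(X)-G_0)\big]+\sum_{i=0}^m\EE\big[h(X)(G_i-G_{i+1})\big].
\end{equation}

\emph{Small times.} By \eqref{eq:d2} and the triangle inequality,
$\sqrt{N_{\rho_0}(h\mu,s)}\le\sum_l\sqrt{2k_l}\,b_l\,e^{-k_ls/6}$ for $s\le s_0$. Hence
$$\int_0^{s_0}N_{\rho_0}(h\mu,s)\,ds
\le12\sum_{l,l'}b_lb_{l'}\frac{\sqrt{k_lk_{l'}}}{k_l+k_{l'}}
\le12\sum_{l,l'}b_lb_{l'}\,2^{-|l-l'|/2}\lesssim S .$$
We apply \eqref{eq:c2} to $\rho_0$ and $\nu=h\mu$, with $\alpha=-\kappa_0$. Since
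$\cE_{\rho_0}(f)\le e^{\omega(r)}\cE$, the first term in \eqref{eq:tele} is at most
$Ce^{\omega(r)/2}\sqrt{S\cE}$.

\emph{Large times.} From $\mu\le\rho_i\le e^{\omega_i}\mu$, the bound $\omega_i\le ks_i/32$, and
\eqref{eq:c1} with $\alpha=-\kappa_i$, we get
$$\EE|f(X)-G_i|^2\le2s_i\,e^{ks_i/32}\,\cE\qquad(0\le i\le m).$$
The Brascamp--Lieb inequality for $\rho_m$ gives in the same way
$\EE|f(X)-G_{m+1}|^2\le2e^{ks_m/32}\cE$. As $s_{i+1}=2s_i$ and $s_m>1/2$, it follows that
\begin{equation}\label{eq:G}
\big(\EE|G_i-G_{i+1}|^2\big)^{1/2}\lesssim\sqrt{s_i}\;e^{ks_i/32}\sqrt{\cE}\qquad(0\le i\le m).
\end{equation}
The variable $G_i-G_{i+1}$ is a function of $Y_i$ and of a Brownian increment independent of
$(X,Y_i)$. In the $i$-th term of \eqref{eq:tele} we may therefore replace $h(X)$ by
$\EE[h(X)\mid Y_i]$. By \eqref{eq:d1} and Cauchy--Schwarz, the $L^2$ norm of this conditional
expectation is
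$$\sqrt{N_\mu(h\mu,s_i)}\le\sum_l\sqrt{2k_l}\,b_l\,e^{-k_ls_i/4}\lesssim\sqrt{kS}\;e^{-ks_i/4},$$
where we used $ks_i\ge1$. Together with \eqref{eq:G}, this bounds the sum in \eqref{eq:tele} by
$$C\sqrt{S\cE}\,\sum_{i=0}^m\sqrt{ks_i}\;e^{-ks_i/5}\lesssim\sqrt{S\cE}.$$

Altogether $S\lesssim e^{\omega(r)/2}\sqrt{S\cE}$, and \eqref{eq:main} follows on letting
$n\to\infty$. The bound on $J_k$ follows from \eqref{eq:tails}. For $r=k^{-1/2}$ we have
$\omega(r)=\eps_0\le1/32$. \qed

\subsection{Tightness of the bound.}\label{sec:tight}

We use the Poisson integral, as in the classical proofs of non-density \cite{Koosis}.

\begin{lemma}\label{lem:poisson}
Let $\psi\ge0$ be even, non-decreasing on $[0,\infty)$, and of at most linear growth. Let $\mu$ have
density proportional to $w=e^{-x^2/2+\psi}$ on $\RR$. For $k^{-1/2}\le r\le k^{1/2}$,
$$M:=1+e^{\psi(r)}\,kJ_k(\mu)\ \ge\
\exp\Big(\frac r{4\pi}\int_r^{3\sqrt k}\frac{\psi(x)}{x^2}\,dx-Cr\sqrt k\Big).$$
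\end{lemma}

\begin{proof}
Let $f(x)=\max(-1,\min(1,x/r))$, so that $\int(f')^2w\le2e^{\psi(r)}/r$. Let $P$ be its best
approximation of degree less than $k$, and $g=P-f$. Since $r\ge k^{-1/2}$,
\begin{equation}\label{eq:M}
\int g^2w\le2M\min(1,r).
\end{equation}
By uniqueness, $P$ is real and odd. So $P(ir)$ is purely imaginary and $|P(ir)-1|\ge1$. Let
$dp=\frac r{\pi(x^2+r^2)}dx$ be the harmonic measure of the upper half-plane at $ir$. By
subharmonicity,
\begin{equation}\label{eq:sub}
0\le\int\log(P-1)^2\,dp .
\end{equation}

Put $A=3\sqrt k$. On $[r,A]$ we have $P-1=g$, and everywhere $(P-1)^2\le8(1+g^2)$. Using
$\psi\ge0$, we obtain for $|x|\le A$
$$\log(P-1)^2\le\log8+\log(1+g^2w)+\frac{x^2}2-\psi(x)\,1_{[r,A]}(x).$$
By Jensen's inequality and \eqref{eq:M}, $\int\log(1+g^2w)\,dp\le\log(2M)$. Moreover
$\int_{-A}^A\frac{x^2}2\,dp\le r\sqrt k$, and the density of $p$ is at least $r/(2\pi x^2)$ for
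$x\ge r$. Hence
$$\int_{|x|\le A}\log(P-1)^2\,dp\le\log(16M)+r\sqrt k-\frac r{2\pi}\int_r^A\frac{\psi(x)}{x^2}\,dx .$$

For $|x|>A$, note that $\int(P-1)^2d\gamma\le CM$ by \eqref{eq:M}. The estimate \eqref{eq:herm} of
Appendix \ref{app} gives $(P-1)^2\le CMe^{2k}(1+|x|/\sqrt k)^{2k}$. Therefore
$$\int_{|x|>A}\log(P-1)^2\,dp
\le\log(CM)+Ckr\int_A^\infty\frac{1+\log(1+x/\sqrt k)}{x^2}\,dx
\le\log(CM)+C'r\sqrt k .$$
Insert both bounds in \eqref{eq:sub}, and absorb the constants using $r\sqrt k\ge1$.
\end{proof}

To finish the proof of Theorem \ref{thm:main}, take $\psi(x)=\Omega((|x|-r)_+)$. Since $\Omega$ is
subadditive, $\psi$ has modulus of continuity $\Omega$, and so $\omega\le\Omega$. Also $\psi(r)=0$ and
$$\int_r^{3\sqrt k}\frac{\psi(x)}{x^2}\,dx\ge\int_r^{2\sqrt k}\frac{\Omega(t)}{(t+r)^2}\,dt\ge\frac I4 .$$
Lemma \ref{lem:poisson} gives $1+kJ_k\ge\exp\big(\frac{rI}{16\pi}-Cr\sqrt k\big)$. If $I/\sqrt k$
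exceeds a large enough constant, this implies $kJ_k\ge e^{rI/100}$. Finally
$rI\ge r\,\Omega(r)\int_r^{2r}t^{-2}dt=\Omega(r)/2$. \qed

\begin{proof}[Proof of \eqref{eq:low}]
Here $\psi(x)=\log\cosh(Rx)$, so $R|x|-1\le\psi(x)\le R|x|$. Let $r=\sqrt k\,e^{-\beta\sqrt k/R}$,
where $\beta$ is a large universal constant. Then $r\sqrt k\ge R^2e^{-\beta\sqrt k/R}$, and it is
enough to show $kJ_k\ge e^{r\sqrt k-1}$. If $r\sqrt k<1$, this follows from $kJ_k\ge1$, which we
deduced from \eqref{eq:rev}. Otherwise we use
$$r\int_r^{3\sqrt k}\frac{\psi(x)}{x^2}\,dx\ge rR\log\frac{\sqrt k}r-1=\beta r\sqrt k-1,
\qquad\psi(r)\le Rr\le r\sqrt k .$$
For $\beta$ large, Lemma \ref{lem:poisson} then gives $kJ_k\ge e^{r\sqrt k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:lsi}}

We adapt the parity construction of variables with limited independence. The parity is repeated
often enough to become a Lipschitz function. Identify $\RR^d$ with the complex $\ell\times\ell$
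matrices. Let $H$ be the compact group, under entrywise multiplication, of matrices with unimodular
entries whose rows all have the same product.

Take $\alpha$ and $\theta_{ab}$, with $1\le a\le\ell$ and $b\in\mathbb Z/\ell\mathbb Z$, independent
and uniform on $[0,2\pi]$, and set
$$z_{ab}=\exp\big(i(\theta_{ab}-\theta_{a,b-1}+\alpha/\ell)\big).$$
Given $\alpha$, the rows of $z$ are independent and uniform among the unimodular vectors with
product $e^{i\alpha}$. Since $e^{i\alpha}$ is uniform on the circle, $z$ is distributed according to
the Haar measure of $H$. Let $\mu$ be the law of $X=z+\delta Z$, where $Z$ is an independent standard
Gaussian vector and $0<\delta\le1$. This measure is $H$-invariant and has a smooth positive density.

The map $(\theta,\alpha)\mapsto z$ is $\sqrt5$-Lipschitz, and the uniform law on $[0,2\pi]$ is a
$\sqrt{2\pi}$-Lipschitz image of the standard Gaussian. Hence $\mu$ is the image of a standard
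Gaussian measure under a map with Lipschitz constant at most $\sqrt{10\pi+1}<6$.

Let $q$ be the nearest-point projection of $\CC$ on the closed unit disc, and
$$f(x)=\mathrm{Re}\ \frac1\ell\sum_{a}\prod_{b}q(x_{ab}).$$
On the closed unit polydisc, the polynomial $\frac1\ell\sum_a\prod_bx_{ab}$ has $\ell^2$ partial
derivatives, each of modulus at most $1/\ell$. Thus $f$ is $1$-Lipschitz. Since $f(z)=\cos\alpha$, we
have $\|f\|^2\ge1/4$ for $\delta$ small.

A monomial of degree less than $\ell$ in the real coordinates omits at least one entry in each row.
Change the sign of one such entry in every row. This is multiplication by an element of $H$, so it
preserves $\mu$. It also preserves the monomial, and it turns $f$ into $-f$. Hence $f$ is orthogonal
to all polynomials of degree less than $\ell$, and $E_k(f,\mu)=\|f\|^2\ge1/4$ for $k\le\ell$. \qed

\appendix
\section{Appendix: Two elementary estimates}\label{app}

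\subsection{Decay at large times}

Let $K$ be contained in the centered ball of radius $D$, and let $\nu$ annihilate the polynomials of
degree less than $j$. For $s\ge1$ and $y=\sqrt s\,z$,
$$\nu_s(y)=\gamma_s(y)\,F_z(s^{-1/2}),\qquad
F_z(\zeta)=\int e^{\zeta\,x\cdot z-\zeta^2|x|^2/2}\,d\nu(x).$$
The coefficient of $\zeta^n$ in $F_z$ is the integral of a polynomial of degree $n$ in $x$, so $F_z$
vanishes to order $j$ at $0$. By the Schwarz lemma on the unit disc,
$|F_z(s^{-1/2})|\le s^{-j/2}|\nu|(K)\,e^{D|z|+D^2/2}$. On the other hand
$\rho*\gamma_s(y)\ge\gamma_s(y)\,\rho(K)\,e^{-D|z|-D^2/2}$. Therefore
$$N_\rho(\nu,s)\le s^{-j}\,\frac{|\nu|(K)^2}{\rho(K)}\int e^{3D|z|+3D^2/2}\,d\gamma(z)=O(s^{-j}).$$

\subsection{Growth of polynomials}

Let $G$ be a standard Gaussian variable. The Hermite polynomials satisfy
$|H_n(x)|=|\EE(x+iG)^n|\le(|x|+\sqrt n)^n$. Since $n!\ge(n/e)^n$ and $(1+|x|/\sqrt n)^{2n}$ increases
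with $n$, we have $H_n(x)^2/n!\le e^k(1+|x|/\sqrt k)^{2k}$ for $n<k$. By Cauchy--Schwarz, any
polynomial $P$ on $\RR$ of degree less than $k$ satisfies
\begin{equation}\label{eq:herm}
P(x)^2\le e^{2k}\Big(1+\frac{|x|}{\sqrt k}\Big)^{2k}\int P^2\,d\gamma .
\end{equation}

\end{document}
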